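# Synchronization of Nonidentical Nonlinear Circuits in Heterogeneous Dynamic Electrical Networks

Claude

*Autonomous unpublished manuscript*

**Abstract—** Global synchronization is established for nonidentical nonlinear circuits that carry different loads and are coupled through a lossy $RLC$ network of arbitrary topology. The network is compared with the single *lumped circuit* obtained by shorting its terminals together. Suppose that a small-gain condition holds for the voltage differences, and that either the network is stiff or the root-mean-square heterogeneity is small. Then every isolated hyperbolic set of the lumped circuit, periodic or chaotic, has an equivalent counterpart in the network. If the recurrent dynamics of the lumped circuit are hyperbolic, these counterparts attract every trajectory. The thresholds do not depend on the number of circuits, and no separation of time scales is assumed. For strongly coupled $RL$ networks, it suffices that $R/L$ on each branch exceed the largest negative conductance per unit capacitance, and this bound is sharp. In particular, any number of nonidentical Liénard oscillators lock to one almost globally attracting periodic orbit. Unequal resistive loads rule out exact equality of oscillating voltages in a linear network. A passive network of diode bridges achieves it with no condition on the coupling strength.

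## I. Introduction

Synchronization in inverter-based power systems and oscillator arrays has to survive unequal devices, loads and lines. Dhople, Johnson, Dörfler and Hamadeh [1] used a small-gain argument to prove global synchronization of *identical* circuits in uniform or homogeneous networks. They expected perfect synchronization to fail for nonidentical circuits with different loads, and they left heterogeneous networks and networks with diodes as open directions. This paper treats both.

Without identical circuits there is no invariant subspace of equal voltages. A small bound on voltage differences is a weak substitute, since it does not show that the network settles on a periodic waveform, or that this waveform is unique. Our main result, Theorem 1, determines the asymptotic dynamics themselves: under hyperbolicity, they are those of a single circuit. Theorem 2 verifies the coupling hypotheses for $RL$ networks with arbitrary topology and unequal $R/L$ ratios. Theorem 3 obtains perfect synchronization with rectifiers.

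Comparing a strongly coupled network with an averaged system is an established idea [2]–[4], and our lumped circuit is a form of the blended dynamics of Lee and Shim [4]. They obtain a locally stable limit cycle for heterogeneous Van der Pol oscillators in [5]. The closest result is due to Maghenem, Panteley and Loría [6], who obtain a unique, almost globally stable periodic orbit for a fixed network with strong, static, full-state coupling. For dispatchable virtual oscillators, Groß *et al.* [7] prove almost global stability with dynamic lines of uniform $R/L$ ratio and consistent set-points. These works rest on a separation of time scales. The frequency-domain Poincaré–Bendixson theorems of [8], [9] require a spectral gap. Neither is available here. Stronger inductive coupling raises the frequency of the differential modes without raising their damping, and it makes the circulating currents of the oscillator inductors decay more slowly.

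We therefore use input–output estimates whose constants do not involve the size of the network. They show that the relevant invariant set stays hyperbolic along a homotopy to a single circuit, and structural stability completes the proof. Removing the neutral phase direction before applying a small-gain argument is in the spirit of Jönsson and Megretski [10].

Section II fixes notation, Section III describes the system, and Section IV separates common and differential modes. Sections V and VI treat linear networks and networks with rectifiers. Section VII contains case studies, and Section VIII lists remaining questions.

## II. Notation and Preliminaries

Given capacitances $C_1,\dots,C_N>0$, let $p_k=C_k/\sum_jC_j$. We use the inner product $\langle x,y\rangle=\sum_kp_kx_k^*y_k$ and its norm $|\cdot|$. Thus $|\mathbf 1|=1$, and $|x|$ is a root-mean-square (rms) value. Write $\bar v=\langle\mathbf 1,v\rangle$ and $\Pi v=v-\bar v\mathbf 1$.

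For signals on $\mathbb R$ we use the $L^2$ norm $\|\cdot\|_2$, the supremum norm $\|\cdot\|_\infty$, and
$$\|f\|_u=\sup_t\Big(\int_t^{t+1}|f|^2\Big)^{1/2}.$$
Note that $\|f\|_\infty\le\|f\|_u+\|\dot f\|_u$. A stable transfer matrix $H$ acts on signals by convolution, and $\|H\|_\infty$ is its largest norm on the imaginary axis. For a scalar function $a(t)$, put $[H,a]f=H(af)-aHf$. The notation $\lesssim$ hides constants that depend only on the parameters $b,\alpha,\theta$ and the reference circuit introduced below. **They never depend on $N$ or on the network.**

A *hyperbolic set* of a $C^1$ vector field is either a finite set of hyperbolic equilibria, or a compact, uniformly hyperbolic invariant set without equilibria. A compact set $U$ *isolates* it if it is the largest invariant subset of $U$ and lies in the interior of $U$. Two such sets are *equivalent* if a homeomorphism between them preserves oriented orbits and unstable dimensions. We use three standard facts.

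**(F1)** Let $S$ be a compact invariant set of $\dot\xi=\mathcal F(\xi)$ without equilibria, and let $\mathcal N(\xi)$ be a $C^1$ field of hyperplanes transverse to $\mathcal F$. Suppose that, along each trajectory in $S$, the problem
$$\dot\eta=D\mathcal F(\xi)\eta+\beta\dot\xi+f,\qquad\eta(t)\in\mathcal N(\xi(t)),\tag{1}$$
has a unique solution $(\eta,\beta)\in H^1\times L^2$ for each $f\in L^2$, with a bound uniform over $S$. Then $S$ is hyperbolic. This combines the $L^2$ criterion for exponential dichotomy [14] with the criterion for hyperbolicity by the linear Poincaré flow [15].

If, on an arbitrary compact invariant set, the same holds with $\beta=0$ and no constraint, then the variational equation has a dichotomy. Its bounded solution $\dot\xi$ must vanish, so $S$ is a finite set of hyperbolic equilibria.

**(F2)** An isolated hyperbolic set has arbitrarily small neighborhoods in which the largest invariant set of every sufficiently $C^1$-close vector field is hyperbolic and equivalent to it [16].

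**(F3)** The $\omega$-limit set of a bounded trajectory is connected and internally chain recurrent. For a fixed flow and ball, the points lying on closed $\epsilon$-chains in the ball, with time steps in $[1,2]$, approach the chain recurrent set as $\epsilon\to0$ [16], [17].

The next lemma is proved in the Appendix.

**Lemma 1.** *Let $H$ be a proper rational matrix with $\|H(s)\|\le k$ for $\operatorname{Re}s\ge-\alpha$, where $\alpha>0$. For bounded $f$ and $\dot a\in L^2$,*
$$\|Hf\|_u\lesssim k\|f\|_u,\qquad\|[H,a]f\|_2\lesssim k\|\dot a\|_2\|f\|_u .$$

## III. System of Coupled Nonlinear Electrical Circuits

### A. Nonlinear Circuit Model

Circuit $k$ injects the current $i_k$ into the network and obeys
$$C_k\big(\dot v_k+\ell_k\varphi_k+h_kv_k+g_k(v_k)\big)=-i_k,\qquad\dot\varphi_k=v_k.\tag{2}$$
It consists of a capacitor, an optional inductor $1/(C_k\ell_k)$, a linear admittance $C_kh_k(s)$ that includes the local load, and a nonlinear current source, all in parallel. The elements may differ from circuit to circuit.

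### B. Electrical Network Model

The network is linear and reciprocal, and it may have loads at interior nodes. Write its Kron-reduced admittance matrix as $\operatorname{diag}(C_k)Y(s)$. Then $Y$ is symmetric for the weights $p_k$. With $Q=\operatorname{diag}(h_k)+Y$ and $\ell=\operatorname{diag}(\ell_k)$, the system is
$$\dot v+\ell\varphi+Qv+g(v)=0,\qquad\dot\varphi=v.\tag{3}$$
Its state includes stable realizations of the $h_k$ and of $Y$. Fix $b\ge1$ and $\alpha>0$, and assume the following.

**(A1)**

- For some $\sigma\in[1/b,b]$ and all $k$, we have $|g_k(0)|\le b$ and $|g_k'|\le\sigma$. The derivative $g_k'$ is $b$-Lipschitz and equals a constant $d_k$ outside $(-b,b)$.
- Either all $\ell_k$ lie in $[1/b,b]$, or all vanish. In the second case the inductor variables are omitted throughout.
- The real rational functions $h_k$ and $Y$ are proper, and $Y(s-\alpha)$ is positive real. For $\operatorname{Re}s\ge-\alpha$, we have $|h_k(s)|\le b$ and $|Y(s)\mathbf 1|\le b$.

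The positive-real condition holds if each inductor $L$ of the network has series resistance at least $\alpha L$, and each capacitor $C$ has parallel conductance at least $\alpha C$. The vector $Y\mathbf 1$ describes the sharing of interior loads, and it vanishes if there are none. No bound is placed on the line admittances, and $Y$ need not be normal or commute with $\Pi$.

### C. Lumped and Reference Circuits

Shorting all terminals together gives the *lumped circuit*
$$\ell_0=\langle\mathbf 1,\ell\mathbf 1\rangle,\qquad h_0=\langle\mathbf 1,Q\mathbf 1\rangle,\qquad g_0(u)=\langle\mathbf 1,g(u\mathbf 1)\rangle .$$
To compare networks of different sizes, fix a *reference circuit*
$$\dot u=-J-h_*u-g_*(u),\qquad\dot J=\ell_*u,$$
whose elements satisfy (A1). It has an inductor exactly when the circuits (2) do. Write it as $\dot X=F(X)$, where $X=(u,J,z)$ and $z$ is the state of $h_*$. We assume that it becomes an asymptotically stable linear system when $g_*(u)$ is replaced by $d_*u$, where $d_*$ is its outer slope. Its distance from the lumped circuit is
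$$\delta=|\ell_0-\ell_*|+\sup_{\operatorname{Re}s\ge-\alpha}|h_0-h_*|+|g_0(0)-g_*(0)|+\sup|g_0'-g_*'| .$$
Taking the lumped circuit itself as the reference gives $\delta=0$.

## IV. Problem Statement and System Compartmentalization

### A. Obstruction to Perfect Synchronization

The expectation stated in [1] is correct already for identical sources with unequal loads.

**Proposition 1.** *Suppose that $g_j=g_k$ for two circuits, and that*
$$\Delta(s)=(\ell_j-\ell_k)/s+(Q\mathbf 1)_j-(Q\mathbf 1)_k$$
*has no nonzero imaginary root. If $\Pi v\to0$ along a bounded trajectory, then the voltages are constant along every trajectory in its $\omega$-limit set.*

*Proof.* On the limit set, $v=\bar v\mathbf 1$. Subtract rows $j$ and $k$ of (3) and differentiate. This shows that $s\Delta(s)$ annihilates $\bar v$. A bounded solution of a constant-coefficient equation is a trigonometric polynomial whose frequencies are imaginary roots of the equation. Hence $\bar v$ is constant. ∎

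Any difference in resistive load therefore suffices. For linear networks we ask instead that the voltage differences be small and that the whole network move as one circuit.

### B. Common and Differential Modes

Set
$$w=\Pi v,\qquad J=\langle\mathbf 1,\ell\varphi\rangle,\qquad y=\ell\varphi-\ell\mathbf 1J/\ell_0,\qquad Kx=\ell x-\ell\mathbf 1\langle\ell\mathbf 1,x\rangle/\ell_0 .$$
Then $y\perp\mathbf 1$ and $K\mathbf 1=0$. For $w\perp\mathbf 1$,
$$\langle w,Kw\rangle=\min_c\langle w-c\mathbf 1,\ell(w-c\mathbf 1)\rangle\ge|w|^2/b .$$
Without inductors, put $K=0$. Projecting (3) gives
$$\dot w+y+\Pi Qw+\Pi\big(g(v)-g(\bar v\mathbf 1)\big)+m=0,\qquad\dot y=Kw,\tag{4}$$
with the mismatch current
$$m=\Pi Q\mathbf 1\,\bar v+\Pi g(\bar v\mathbf 1)+\Pi\ell\mathbf 1\,J/\ell_0 .$$
The *differential impedance* is the operator on $\mathbf 1^\perp$ given by
$$Z(s)=\big(sI+K/s+\Pi Q(s)\Pi\big)^{-1}.$$
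Fix $\theta<1$. Our small-gain condition is

**(A2)** $\ \sigma\|Z(s)\|\le\theta$ for $\operatorname{Re}s\ge0$.

For the circuits and networks of [1], this is the synchronization condition given there.

Append to the state a copy $z$ of the filter $h_*$, driven by $\bar v$. It does not act on the network, and it adds only stable directions. On bounded complete trajectories it is a continuous function of the remaining state. All our conclusions therefore hold with or without it.

Now $X=(\bar v,J,z)$ satisfies $\dot X=F(X)+r$, where $r=(r_1,r_2,0)$ is a $C^1$ function of the state. On bounded complete trajectories,
$$\begin{aligned}r_1&=-(h_0-h_*)\bar v-(g_0-g_*)(\bar v)-\langle\mathbf 1,Qw\rangle-\langle\mathbf 1,g(v)-g(\bar v\mathbf 1)\rangle,\\ r_2&=(\ell_0-\ell_*)\bar v+\langle\ell\mathbf 1,w\rangle .\end{aligned}\tag{5}$$

Let $\Xi$ collect $w$, $y$ and the states of $Q$, and put $\xi=(X,\Xi)$. The linear part of the $\Xi$-equations is asymptotically stable. Indeed, an eigenvalue in the closed right half-plane would make $Z^{-1}$ singular, except possibly at $s=0$ when inductors are present. In that case $Kw=0$ forces the eigenvector to vanish.

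By (A2) and the bounded-real lemma [18], one quadratic Lyapunov function serves for all feedbacks $\Pi G(t)w$ with $\|G(t)\|\le\sigma$. Hence *the $\Xi$-equations are exponentially contracting for any prescribed $X(\cdot)$*. For bounded $X(\cdot)$ they have exactly one solution bounded on $\mathbb R$ [19]. The contraction rate depends on the network, and it will not enter our thresholds.

Finally, measure heterogeneity and lack of stiffness by
$$\begin{aligned}\mu&=|\Pi\ell\mathbf 1|+\sup_{\operatorname{Re}s\ge-\alpha}|\Pi Q(s)\mathbf 1|+|\Pi g(0)|+\sup_u|\Pi g'(u\mathbf 1)\mathbf 1|,\\ \nu&=\big\|Z(s)/(s+1)\big\|_\infty ,\end{aligned}$$
where $g'(v)=\operatorname{diag}(g_k'(v_k))$. Both quantities are $\lesssim1$. Put
$$\kappa=\min\{\mu,\sqrt\nu\},\qquad\varepsilon=\kappa+\delta .$$

## V. Global Synchronization in Linear Networks

### A. Equivalence With a Single Circuit

For a set $U$ in the state space of the reference circuit, let $S(U)$ be the union of the bounded complete trajectories of the network with $X(t)\in U$ for all $t$.

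**Theorem 1.** *Fix $b,\alpha,\theta$ and a reference circuit. There is $\varepsilon_0>0$ such that every network satisfying (A1), (A2) and $\varepsilon\le\varepsilon_0$ has the following properties. In (ii) and (iii), $\varepsilon_0$ also depends on the chosen neighborhoods. It never depends on $N$ or on the network.*

*(i) Every trajectory is bounded, and $\limsup_{t\to\infty}|\Pi v(t)|\lesssim\kappa$.*

*(ii) If $U$ isolates a hyperbolic set $\Lambda$ of the reference circuit, then $S(U)$ is an isolated hyperbolic set of the network that is equivalent to $\Lambda$.*

*(iii) Suppose that the chain recurrent set of the reference circuit is a union of hyperbolic sets isolated by disjoint sets $U_1,\dots,U_n$. Then every trajectory of the network converges to one of $S(U_1),\dots,S(U_n)$.*

The theorem covers two regimes. If $\nu$ is small, the heterogeneity may be arbitrary within (A1). If $\mu$ is small, any coupling that satisfies (A2) suffices. Since $\mu$ is an rms quantity, a small fraction of the circuits may then be entirely different from the rest. For $\mu=0$, part (i) gives perfect synchronization.

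**Corollary 1.** *In (iii), suppose that the chain recurrent set consists of one stable periodic orbit and finitely many unstable equilibria and periodic orbits, all hyperbolic. Then the network has exactly one stable periodic orbit, and almost every trajectory converges to it.*

*Proof.* The other sets $S(U_i)$ are unstable hyperbolic equilibria or periodic orbits. Their stable manifolds have measure zero. ∎

### B. Estimates Independent of Network Size

Write $Y_\perp=\Pi Y\Pi$ and $P=\Pi\operatorname{diag}(h_k)\Pi$. By the positive-real lemma [18], $Y_\perp$ has a realization $(A,B,C,D)$ such that
$$\langle x,(A+\alpha I)x+Bw\rangle\le\langle w,Cx+Dw\rangle\tag{6}$$
for all real $x,w$. The next two lemmas are proved in the Appendix.

**Lemma 2.** *The transfer matrices $Z$, $dZ/ds$, $ZC(sI-A)^{-1}$ and, if inductors are present, $Z/s$ all have $\|\cdot\|_\infty\lesssim1$.*

**Lemma 3.** *If bounded signals satisfy $w=-Z(\Pi G(t)w+n)$ with $\|G(t)\|\le\sigma$, then $\|w\|_u\lesssim\|Zn\|_u$. Moreover,*
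$$\|Zn\|_u\lesssim\min\big\{\|n\|_u,\ \sqrt\nu\,(\|n\|_u+\|\dot n\|_u)\big\}.$$
*The same statements hold for $L^2$ signals with $\|\cdot\|_2$ in place of $\|\cdot\|_u$.*

We embed the network in the family
$$\dot X=F(X)+\tau r(\xi),\qquad0\le\tau\le1,\tag{7}$$
leaving the $\Xi$-equations unchanged. The network is the case $\tau=1$. At $\tau=0$, the reference circuit drives $\Xi$ without feedback.

**Lemma 4.** *For small $\varepsilon$, every bounded complete trajectory of (7) satisfies*
$$\|X\|_\infty+\|\dot X\|_\infty+\|\ddot X\|_u\lesssim1,\qquad\|w\|_\infty+\|\dot w\|_u\lesssim\kappa,\qquad\|r\|_\infty\lesssim\varepsilon.\tag{8}$$
*With $\chi=(sI-A)^{-1}B\dot w$, it also satisfies*
$$\|\dot w\|_\infty+\|\chi\|_\infty\lesssim\sqrt\kappa.\tag{9}$$

*Proof.* Let $R=1+\|X\|_\infty$. By reciprocity, $\langle\mathbf 1,Q\,\cdot\rangle$ has the same norm as $Q\mathbf 1$. Lemma 1 and (5) therefore give
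$$\|r\|_u\lesssim\varepsilon R+\|w\|_u,\qquad\|m\|_u\lesssim\mu R,\qquad\|\dot m\|_u\lesssim\|\dot X\|_u\lesssim R+\|w\|_u .$$
By the mean value theorem, (4) reads $w=-Z(\Pi G(t)w+m)$ with $\|G\|\le\sigma$. Lemma 3 yields $\|w\|_u\lesssim\kappa(R+\|w\|_u)$, and hence $\|w\|_u\lesssim\kappa R$. Since $F$ is a stable linear map plus a bounded term,
$$R\lesssim1+\|r\|_u\lesssim1+\varepsilon R .$$
Thus $R\lesssim1$, $\|w\|_u\lesssim\kappa$, $\|r\|_u\lesssim\varepsilon$ and $\|\dot X\|_u\lesssim1$.

Next let $R_1=1+\|\dot w\|_u$, which is finite. Differentiating (5) gives $\|\dot r\|_u\lesssim R_1$. It follows that $\|\ddot X\|_u+\|\dot X\|_\infty\lesssim R_1$, that $\|\dot m\|_u\lesssim\mu$, and that $\|\ddot m\|_u\lesssim R_1$. Differentiating (4) gives
$$\dot w=-Z\big(\Pi g'(v)\dot w+\Pi\Gamma\dot{\bar v}+\dot m\big),\qquad\Gamma:=\big(g'(v)-g'(\bar v\mathbf 1)\big)\mathbf 1 .$$
Here $|\Gamma|\le b|w|$. By Lemma 3, $\|\dot w\|_u\lesssim\kappa R_1$, so $\|\dot w\|_u\lesssim\kappa$. The derivative of (5) now gives $\|\dot r\|_u\lesssim\varepsilon$, and (8) follows.

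For (9), the derivative of (4) can be written as $\ddot w+Y_\perp\dot w=\psi$ with $\|\psi\|_u\lesssim1$. By (6), the bounded function $E=|\chi|^2+|\dot w|^2$ satisfies
$$\tfrac12\dot E+\alpha E\le|\dot w|\,|\psi+\alpha\dot w| .$$
Integration from $-\infty$ gives $E\lesssim\|\dot w\|_u\lesssim\kappa$. ∎

Let $S_\tau$ be the analogue of $S(U)$ for (7). By Lemma 4 and stability of the linear $\Xi$-equations, all bounded complete trajectories of a given network lie in one compact set, uniformly in $\tau$. So $S_\tau$ is compact and upper semicontinuous in $\tau$.

**Lemma 5.** *Let $U$ isolate a hyperbolic set $\Lambda$. If $\varepsilon$ is small, then every $S_\tau$ is a hyperbolic set, possibly empty, on which $X$ lies in the interior of $U$.*

*Proof.* Constants in this proof may also depend on $\Lambda$. Along $S_\tau$ we have $\|\dot X-F(X)\|_\infty\lesssim\varepsilon$. By the Arzelà–Ascoli theorem, any limit of such curves as $\varepsilon\to0$ is a reference trajectory contained in $U$. Thus $X(t)$ is uniformly close to $\Lambda$.

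Suppose first that $\Lambda$ has no equilibria. We verify (F1) with the constraint $\eta_X\perp F(X)$.

*Step 1: the reference problem.* For $q\in L^2$, the problem
$$\dot\eta_X=DF(X)\eta_X+\beta\dot X+q,\qquad\eta_X\perp F(X),\tag{10}$$
has a unique solution, and
$$M:=\|\eta_X\|_{H^1}+\|\beta\|_2\lesssim\|q\|_2 .$$
To see this, solve the differentiated constraint for $\beta$. What remains is a linear equation on $F(X)^\perp$ with coefficients continuous in $(X,\dot X)$. On $\Lambda$ it is the linear Poincaré flow.

Choose a time $t_*$ over which that flow contracts stable vectors and expands unstable vectors by a factor of four. On every interval of length $t_*$, the curve $X$ is $C^1$-close to a trajectory in $\Lambda$. Its transition maps are therefore close to block-diagonal maps that contract and expand by a factor of two. The cone criterion gives an exponential dichotomy with uniform constants [20], which proves the claim.

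*Step 2: reduction to a loop gain.* Take $q\in L^2$ with zero $z$-component. Solve (10), then solve the exponentially stable $\Xi$-rows of (1) with $f=0$, and set $\mathcal Tq=Dr(\xi)\eta$. Problem (1) is equivalent to
$$q=\tau\mathcal Tq+q_f ,$$
where $q_f$ is a bounded linear function of $f$, uniformly over $S_\tau$. The bound on $q_f$ may depend on the network. It thus suffices to prove
$$\|\mathcal Tq\|_2\lesssim\sqrt\varepsilon\,M.\tag{11}$$

*Step 3: the loop gain.* Let $\dot a=-\beta$. The function $\eta+a\dot\xi$ satisfies the ordinary variational equation in all filter rows. Hence a filter $H$ with input $f_{\rm in}$ has output variation $H\eta_{f_{\rm in}}+[H,a]\dot f_{\rm in}$. Also $\dot\eta_y=K\eta_w+\beta Kw$. The $w$-row of (1) becomes
$$\eta_w=-Z\big(\Pi g'(v)\eta_w+n_1+n_2+[Y_\perp,a]\dot w\big)-(Z/s)(\beta Kw),\tag{12}$$
where
$$\begin{aligned}n_1&=\Pi\Gamma\eta_{\bar v}+[P,a]\dot w-\beta\dot w,\\ n_2&=\Pi Q\mathbf 1\,\eta_{\bar v}+[\Pi Q\mathbf 1,a]\dot{\bar v}+\Pi g'(\bar v\mathbf 1)\mathbf 1\,\eta_{\bar v}+\Pi\ell\mathbf 1\,\eta_J/\ell_0 .\end{aligned}$$

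Lemmas 1 and 4 give $\|n_1\|_2\lesssim\sqrt\kappa M$ and $\|n_2\|_2\lesssim\mu M$. For $H=\Pi Q\mathbf 1$,
$$\tfrac d{dt}[H,a]\dot{\bar v}=[H,a]\ddot{\bar v}-H(\beta\dot{\bar v})+\beta H\dot{\bar v},$$
and $\|H\dot{\bar v}\|_\infty\lesssim1$ by Lemma 1 and (8). Thus $\|\dot n_2\|_2\lesssim M$, and Lemma 3 gives $\|Zn_2\|_2\lesssim\kappa M$.

Lemma 1 gives no uniform bound for $Y_\perp$, whose norm can be arbitrarily large. Instead, differentiating $a\chi$ gives the identity
$$[Y_\perp,a]\dot w=C(sI-A)^{-1}(\beta\chi).$$
Lemma 2 and (9) then bound $\|Z[Y_\perp,a]\dot w\|_2$ by a constant times $\sqrt\kappa M$. The last term of (12) is $\lesssim\kappa M$ by Lemma 2 and (8). Applying (A2) to (12), we obtain
$$\|\eta_w\|_2\lesssim\sqrt\kappa\,M .$$

Finally, by (5), the two nonzero components of $\mathcal Tq$ are
$$\begin{aligned}&-(h_0-h_*)\eta_{\bar v}-[h_0-h_*,a]\dot{\bar v}-(g_0'-g_*')(\bar v)\eta_{\bar v}\\&\qquad-\langle\mathbf 1,Q\eta_w+[Q,a]\dot w+g'(v)\eta_w+\Gamma\eta_{\bar v}\rangle\end{aligned}$$
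and $(\ell_0-\ell_*)\eta_{\bar v}+\langle\ell\mathbf 1,\eta_w\rangle$. Apply Lemma 1 to $h_0-h_*$ and to $\langle\mathbf 1,Q\,\cdot\rangle$. Both components are $\lesssim(\delta+\sqrt\kappa)M$ in $L^2$. This proves (11).

If $\Lambda$ consists of equilibria, then $DF(X(t))$ stays close to a fixed hyperbolic matrix. The same argument applies with $\beta=a=0$ and no constraint, and the second part of (F1) gives the result. ∎

*Proof of Theorem 1.* (i) The vector field (7) is a linear map $\mathcal A_\tau$ plus a bounded term. Here $\mathcal A_\tau$ is obtained by replacing $g_k(u)$ and $g_*(u)$ with $d_ku$ and $d_*u$. This replacement preserves (A1) and (A2) and does not increase $\varepsilon$.

Lemma 4 therefore bounds $X$ uniformly over all bounded complete solutions of $\dot\xi=\mathcal A_\tau\xi$. By scaling, $X=0$ on each of them, and then $\Xi=0$. So $\mathcal A_\tau$ has no imaginary eigenvalue for any $\tau$. Since $\mathcal A_0$ is block triangular and stable, $\mathcal A_1$ is stable. All trajectories of the network are thus bounded. Applying (8) to their $\omega$-limit sets proves (i).

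(ii) At $\tau=0$, the $X$-component of a trajectory in $S_0$ lies in $\Lambda$. Each trajectory in $\Lambda$ drives exactly one bounded $\Xi$. Hence $\xi\mapsto X$ is a continuous bijection of compact sets that conjugates $S_0$ to $\Lambda$. It preserves unstable dimensions, because the $\Xi$-equations contract.

By Lemma 5, each $S_\tau$ is hyperbolic, and it is the largest invariant set in each of its small neighborhoods. By (F2) and upper semicontinuity, its equivalence class is locally constant in $\tau$. So $S(U)=S_1$ is equivalent to $\Lambda$.

(iii) Let $\Omega$ be an $\omega$-limit set of the network. Each of its points lies on closed chains in $\Omega$ with arbitrarily small jumps and time steps in $[1,2]$. By (8) and Gronwall's inequality, their $X$-components form closed $O(\varepsilon)$-chains of the reference circuit in a fixed ball. By (F3), $X(\Omega)\subset\bigcup_iU_i$ for small $\varepsilon$. Since $\Omega$ is connected, $X(\Omega)$ lies in a single $U_i$. Therefore $\Omega\subset S(U_i)$. ∎

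### C. Identifying Networks That Satisfy (A2)

Suppose that every branch $e$ of the network, line or shunt, is a resistor $R_e>0$ in series with an inductor $L_e\ge0$. Let
$$R_e\ge\rho L_e\ \text{ for all }e,\qquad\lambda=\min_{x\perp\mathbf 1,\ |x|=1}\langle x,Y(0)x\rangle .$$
Then $Y(s-\rho)$ is positive real. Without shunts, $\lambda$ is the algebraic connectivity of the Kron-reduced resistive network, normalized by the capacitances.

Suppose also that the linear parts of the circuits are passive, and that the slopes of their normalized nonlinearities lie in $[-\gamma,\gamma']$, where $\gamma'>\gamma>0$. Move the conductance $c=(\gamma'-\gamma)/2$ from each $g_k$ to $h_k$. Then
$$\sigma=c+\gamma,\qquad\operatorname{Re}h_k(s)\ge c\quad\text{for }\operatorname{Re}s\ge0 .$$

**Theorem 2.** *If $\rho>\gamma$, there are $\theta<1$ and $\lambda_*$, depending only on $b,\gamma,\gamma',\rho$, such that $\lambda\ge\lambda_*$ implies (A2). Moreover, $\nu=O(\lambda^{-1/2})$, with a constant depending on the same parameters.*

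*Proof.* Take a complex unit vector $x\perp\mathbf 1$. Let $V_e$ be the branch voltages when the terminals are held at $x$ at frequency $\omega$. Then
$$q:=\langle x,Y(\mathrm j\omega)x\rangle=\frac1{\sum_kC_k}\sum_e\frac{|V_e|^2}{R_e+\mathrm j\omega L_e}.$$
Dirichlet's principle gives $\sum_e|V_e|^2/R_e\ge\lambda\sum_kC_k$. Comparing terms,
$$\operatorname{Re}q\ge\frac{\lambda\rho^2}{\rho^2+\omega^2},\qquad|\operatorname{Im}q|\le\frac{|\omega|}\rho\operatorname{Re}q.\tag{13}$$

Let $\zeta=\langle x,Z(\mathrm j\omega)^{-1}x\rangle$ and $\rho'=(\rho+\gamma)/2$. We have $\operatorname{Re}\zeta\ge c+\operatorname{Re}q$. So $\operatorname{Re}q\ge\rho'$ implies $|\zeta|\ge c+\rho'$. If $\operatorname{Re}q<\rho'$, then (13) forces $\omega^2>\rho^2(\lambda/\rho'-1)$. For large $\lambda$ this gives
$$|\operatorname{Im}\zeta|\ge|\omega|(1-\rho'/\rho)-b/|\omega|-b\ge c+\rho' .$$
Thus $\|Z(\mathrm j\omega)\|\le1/(c+\rho')$ for all $\omega$. By passivity, $Z$ is bounded by $1/c$ in the right half-plane. The maximum principle gives (A2) with $\theta=(c+\gamma)/(c+\rho')$.

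Finally, $\operatorname{Re}\zeta\ge2\rho\sqrt{c\lambda/(\rho^2+\omega^2)}$ by (13). This gives the bound on $\nu$. ∎

## VI. Perfect Synchronization in Networks With Rectifiers

Rectifiers remove the obstruction of Proposition 1. Join two terminals by a bridge of four ideal diodes, with an inductor $L_e$ across its dc side. If $V_e$ is the terminal voltage difference and $I_e\ge0$ is the inductor current, the branch obeys
$$i_e\in I_e\operatorname{Sign}(V_e),\qquad L_e\dot I_e=|V_e|,\tag{14}$$
where $\operatorname{Sign}(0)=[-1,1]$. This passive, lossless one-port is known as a fault current limiter [13].

Discontinuous coupling is known to synchronize heterogeneous systems [11], and sign couplings with adaptive gains appear in [12]. The point here is that (14) realizes such a law with passive elements, and that it needs no tuning. Solutions are understood in the sense of differential inclusions. They exist for all positive time, since the right-hand side is upper semicontinuous, has compact convex values, and grows linearly.

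**Theorem 3.** *Consider circuits (2) with $\ell_k\ge0$, continuous $g_k$, and stable proper $h_k$. Suppose that $g_k(u)-d_ku$ is bounded and that $h_k+d_k-d$ is positive real for some $d>0$. Couple the circuits by branches (14) along any connected graph, with any $L_e>0$. Then every solution is bounded and $v-v^\circ\mathbf 1\to0$, where $v^\circ$ solves the lumped circuit with an input current that tends to zero.*

*Proof.* Along a solution, the signals $n_k=g_k(v_k)-d_kv_k$ are bounded. Let $v^\circ$ be the response, from rest, of the linear circuit obtained by using the slopes $d_k$, shorting all terminals, and injecting $-\sum_kC_kn_k$. This circuit is asymptotically stable, so its state is bounded. The currents flowing into the short at the terminals are bounded and sum to zero. They can therefore be carried by edge currents $i_e^\circ$ on a spanning tree, with $|i_e^\circ|\le I^\circ$ for some constant $I^\circ$.

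The error $\tilde v=v-v^\circ\mathbf 1$ obeys the linear circuit equations driven by $i-i^\circ$. With minimal realizations of the $h_k$, these have a positive definite quadratic storage function $E$, and
$$\dot E\le-d\sum_kC_k\tilde v_k^2-\sum_eV_e(i_e-i_e^\circ)\le-d\sum_kC_k\tilde v_k^2-\sum_e(I_e-I^\circ)|V_e| .$$
By (14),
$$\frac d{dt}\Big(E+\tfrac12\sum_eL_e(I_e-I^\circ)^2\Big)\le-d\sum_kC_k\tilde v_k^2 .$$
All states are thus bounded, $\tilde v\in L^2$, and $\dot{\tilde v}$ is bounded. Barbalat's lemma gives $\tilde v\to0$. Finally, $n_k-(g_k(v^\circ)-d_kv^\circ)\to0$ by continuity, which proves the last assertion. ∎

## VII. Case Studies

### A. Liénard Oscillators in an Arbitrary $RL$ Network

Fix $b>\gamma>0$ with $b\ge1$. Consider oscillators
$$C_k\big(\dot v_k+\ell_k\varphi_k+f_k(v_k)\big)=-i_k,\qquad\ell_k\in[1/b,b],$$
where $f_k$ and $\ell_k$ include the local resistive and inductive loads. Assume that:

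- $f_k(0)=0$, and $f_k(u)/u$ is nondecreasing in $|u|$;
- $-\gamma\le f_k'\le b$, and $f_k'$ is $b$-Lipschitz and constant outside $(-b,b)$;
- the average $f_0=\sum_kp_kf_k$ satisfies $f_0'(0)\le-1/b$ and $f_0'(b)\ge1/b$.

This class includes the dead-zone oscillators of [1] with rounded corners. The natural frequencies may differ widely, and some of the circuits may be unable to oscillate alone.

**Corollary 2.** *Let $\rho>\gamma$. There is $\lambda_*=\lambda_*(b,\gamma,\rho)$ with the following property. Couple any number of these oscillators through any shunt-free $RL$ network with $R_e\ge\rho L_e$ and $\lambda\ge\lambda_*$. Then the network has a unique periodic orbit. It is exponentially stable, and it attracts every trajectory outside the stable manifold of the origin, which has codimension two. Every trajectory satisfies $\limsup|\Pi v|=O(\lambda^{-1/4})$, uniformly in the network.*

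*Proof.* The lumped circuit is $\dot u=-J-f_0(u)$, $\dot J=\ell_0u$. Its trajectories are bounded, and its only equilibrium is a source at the origin. So it has a periodic orbit. The following is a form of Massera's classical uniqueness argument [21].

The function $W=u\dot J-J\dot u$ satisfies
$$\dot W+f_0'(u)W=\ell_0u\big(uf_0'(u)-f_0(u)\big)\ge0 .$$
On a periodic orbit, the right-hand side is not identically zero. Otherwise $f_0$ would be linear with negative slope on the range of $u$. Integrate over one period, starting at a time when $u=0$ and hence $W=J^2>0$. This gives $\oint f_0'(u)\,dt>0$. Every periodic orbit is therefore hyperbolic and stable. By the Poincaré–Bendixson theorem in reverse time, there cannot be two. The chain recurrent set consists of the origin and this orbit.

The admissible pairs $(\ell_0,f_0)$ form a compact set for the distance $\delta$, by the Arzelà–Ascoli theorem. Cover it by finitely many balls, each of radius half the $\varepsilon_0$ of its center. Theorem 2 gives (A2) and $\kappa=O(\lambda^{-1/4})$. Theorem 1 then applies with one of these centers as the reference circuit. ∎

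### B. Sharpness of the Damping Threshold

**Proposition 2.** *If $0<\rho\le\gamma$, there are two identical oscillators of the above class, for suitable $b$, with the following property. For every $\lambda>0$, joining them by a line with $R/L=\rho$ and connectivity $\lambda$ yields a trajectory with $\limsup|\Pi v|\ge1$.*

*Proof.* Choose an odd $f$ in the class with $f(u)=-\gamma u$ for $|u|\le1$, and take $\ell_k=1$. The antiphase subspace $v=(u,-u)$ is invariant and three-dimensional. For $|u|\le1$ the dynamics on it are linear, with characteristic polynomial
$$s^3+(\rho-\gamma)s^2+(1+\lambda\rho-\gamma\rho)s+\rho.\tag{15}$$
The roots have nonnegative sum and negative product. So one root is negative, and the other two have positive real part. All modes are observable from $u$. An antiphase trajectory with $\limsup|u|<1$ must therefore lie on the one-dimensional stable manifold of the origin. Every other antiphase trajectory has $\limsup|\Pi v|\ge1$. ∎

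Thus the global conclusion of Corollary 2 fails for $\rho\le\gamma$, however strong the coupling. The polynomial (15) also shows the absence of a time-scale separation. As $\lambda\to\infty$, one root tends to zero, and the real parts of the others tend to $(\gamma-\rho)/2$.

### C. Chaotic Circuits

Chua's circuit, with rounded corners and the positive outer slope used in [1], has the form (2) with $\ell_k=0$. Theorem 1(ii) transfers each isolated hyperbolic horseshoe of the reference circuit to the heterogeneous network, with the same symbolic dynamics. On this chaotic set, the rms voltage differences are $\lesssim\kappa$. No hyperbolicity of the full double-scroll attractor is claimed, and neither Theorem 1(i) nor Theorem 3 needs it.

## VIII. Concluding Remarks and Directions for Future Work

A small-gain condition on voltage differences, together with stiffness or small rms heterogeneity, makes a dynamic network of any size reproduce the hyperbolic dynamics of a single circuit. For strongly coupled $RL$ networks, the sharp requirement is that the lines dissipate faster than the nonlinearities amplify. Exact equality of voltages can be obtained with rectifiers.

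Several questions remain. The threshold $\varepsilon_0$ depends on the hyperbolicity constants of the reference circuit, and we have not computed it. Theorem 1 does not cover corners or the unbounded slope of the Van der Pol oscillator. Proposition 2 concerns convergence of all trajectories, and the threshold for convergence of almost all trajectories may be lower for a particular nonlinearity.

## Appendix

### A. Proof of Lemma 1

Let $I_n=[n,n+1]$. Conjugating $H$ by $e^{\alpha t}$ and applying Plancherel's theorem gives
$$\|H(f1_{I_m})\|_{L^2(I_n)}\le ke^{-\alpha(n-m-1)}\|f\|_{L^2(I_m)}\qquad(m\le n).$$
The left-hand side vanishes for $m>n$. Summing over $m$ proves the first bound.

For the second, on $I_n$ write
$$[H,a]f=H\big((a-a(n))f\big)-(a-a(n))Hf .$$
With $\beta_i=\|\dot a\|_{L^2(I_i)}$, we have $|a-a(n)|\le\sum_{i=m}^n\beta_i$ on $I_m$ for $m\le n$. Therefore
$$\|[H,a]f\|_{L^2(I_n)}\lesssim k\|f\|_u\sum_{i\le n}e^{-\alpha(n-i)}\beta_i .$$
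Young's inequality for sequences completes the proof. ∎

### B. Proof of Lemma 2

Use orthonormal coordinates on $\mathbf 1^\perp$, in which $Z$ and $Y_\perp$ are symmetric. By (A2), $\|Z\|_\infty\le b$. Let $s=\mathrm j\omega$, $w=Zf$ and $q=\langle w,Y_\perp w\rangle$. Then
$$\langle w,f\rangle=\mathrm j\omega|w|^2-\mathrm j\langle w,Kw\rangle/\omega+\langle w,Pw\rangle+q.\tag{16}$$
Taking real parts gives $\operatorname{Re}q\lesssim|w||f|$. For $x=(sI-A)^{-1}Bw$, inequality (6) gives $\alpha|x|^2\le\operatorname{Re}q$. Hence $\|(sI-A)^{-1}BZ\|_\infty\lesssim1$.

The transposed realization $(A^{\rm T},C^{\rm T},B^{\rm T},D^{\rm T})$ also satisfies (6), as one sees by replacing $w$ with $-w$. The same argument, followed by transposition, bounds $ZC(sI-A)^{-1}$.

For fixed $w$, symmetry shows that $q(s-\alpha)$ is a real rational positive-real function. Such a function does not increase the absolute value of the argument in the right half-plane [18]. So
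$$|\operatorname{Im}q(\mathrm j\omega)|\le(|\omega|/\alpha)\operatorname{Re}q(\mathrm j\omega).$$
For $|\omega|\le1$, the imaginary part of (16) now gives $\langle w,Kw\rangle\lesssim|\omega||w||f|$. With inductors present, this means $|w|\lesssim|\omega||f|$, which bounds $Z/s$.

Finally,
$$\frac{dZ}{ds}=-Z\Big(I-\frac K{s^2}+\frac{dP}{ds}-C(sI-A)^{-2}B\Big)Z .$$
Cauchy's estimate gives $\|dP/ds\|_\infty\le b/\alpha$. The other terms are products of factors that have already been bounded. ∎

### C. Proof of Lemma 3

The $L^2$ statements follow from Plancherel's theorem, (A2), and $\nu\lesssim\sqrt\nu$. For the others, let $T\ge1$ and define
$$\phi(t)=\frac1{1+\mathrm j(t-t_0)/T},\qquad\|f\|_{(T)}=\sup_{t_0}T^{-1/2}\|\phi f\|_2 .$$
Then $\|f\|_{(T)}\lesssim\|f\|_u\lesssim\sqrt T\,\|f\|_{(T)}$.

Let $H$ be stable, and write $H'=dH/ds$. We have $H(tf)=tHf+H'f$. Since $1/\phi$ is affine in $t$, this gives the exact identity
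$$\phi Hf=H(\phi f)+(\mathrm j/T)\,\phi\,H'(\phi f).$$
Consequently,
$$\|Hf\|_{(T)}\le\big(\|H\|_\infty+\|H'\|_\infty/T\big)\|f\|_{(T)}.\tag{17}$$

By Lemma 2, we can choose $T\lesssim1$ such that $\sigma(\|Z\|_\infty+\|Z'\|_\infty/T)\le(1+\theta)/2$. Then (17) gives both $\|w\|_u\lesssim\|Zn\|_u$ and $\|Zn\|_u\lesssim\|n\|_u$.

For the remaining bound, write $Zn=H(n+\dot n)$ with $H=Z/(s+1)$. Here $\|H\|_\infty=\nu$ and $\|H'\|_\infty\lesssim1$. Taking $T=1+1/\nu$ in (17) gives
$$\|Zn\|_u\lesssim\sqrt T\,(\nu+1/T)\|n+\dot n\|_u\lesssim\sqrt\nu\,\|n+\dot n\|_u .\qquad∎$$
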